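\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{C}P}
\def\disk{\mathbb{D}}
\def\d{\partial}
\def\ol{\overline}
\def\si{\sigma}
\def\ka{\varkappa}
\def\Bc{\mathcal{B}}
\def\Hc{\mathcal{H}}
\def\Nc{\mathcal{N}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Captures, matings and non-matings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mashanova and Timorin found arcs of matings on the boundaries of capture
components, and conjectured that these boundaries consist entirely of matings.
In the slice $Per_3(0)$, we prove the converse of their theorem and disprove
the conjecture: there is a capture component bounded by a Jordan curve,
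exactly one closed half of which consists of matings.
\end{abstract}

\maketitle

\section{Introduction}

{\em Mating}, due to Douady and Hubbard, and {\em capture}, due to
Wittner \cite{W}, are two ways of building quadratic rational functions
out of quadratic polynomials.
Captures are centers of hyperbolic components, and matings appear on the
boundaries of these components.
We are interested in how much of such a boundary they occupy.

Let $P$ and $Q$ be polynomials of the form $z^2+c$ with connected and locally
connected Julia sets.
Glue their filled Julia sets $K_P$ and $K_Q$ by the smallest equivalence relation
that identifies, for every $\theta$, the landing point of the external ray
$\theta$ of $P$ with that of the external ray $-\theta$ of $Q$.
The polynomials induce a self-map $P\sqcup Q$ of the quotient.
We call a rational function a {\em mating} if it is topologically conjugate to
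some $P\sqcup Q$.
The conjugacy need not be conformal anywhere, and the polynomials need
not be critically finite.

The slice $Per_k(0)$ is the space of quadratic rational functions with marked
critical points $c_1$, $c_2$, up to conformal conjugacy, such that $c_1$ has
exact period $k$.
Let $\Hc$ be a hyperbolic component in this slice, whose center is a capture.
Away from the closure $\ol\Bc$ of the type B components, every point of $\d\Hc$
has an {\em angle} $\ka\in\R/\Z$.
Mashanova and Timorin \cite{MT} proved that this point is a mating whenever
the center can be obtained from a capture path of internal angle $\ka$.
This covers all angles for an {\em end-capture}, but only one of the halves
$[0,1/2]$, $[1/2,1]$ for a {\em cut-capture}.
They asked whether every $[0,1/2]$-capture component is also a
$[1/2,1]$-capture component, and conjectured that all points of $\d\Hc$
are matings.

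We show that the answer is negative and the conjecture is false for $k=3$,
the least period for which cut-captures exist.
We first prove that, for every type C component $\Hc$ of $Per_3(0)$, the
sufficient condition of \cite{MT} is also necessary:
{\em a point of $\d\Hc-\ol\Bc$ of angle $\ka$ is a mating if and only if the
center of $\Hc$ is given by a capture path of internal angle $\ka$.}
We then exhibit a capture component bounded by a Jordan curve, on which
{\em the matings are exactly the points with angles in $[0,1/2]$.}
Thus the half circle in the theorem of \cite{MT} cannot be enlarged.
These results are Theorems \ref{t:converse} and \ref{t:half}.

The centers of type C components in $Per_3(0)$ were studied in depth by
M.~Rees \cite{R10,R12}.
She showed that infinitely many of them are not captures, that a center can be
a capture in arbitrarily many ways, and that two cut-captures with the
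same endpoint may be inequivalent.
Those results concern hyperbolic maps, as do Wittner's example of a non-mating
\cite[Appendix F]{M93} and the characterization of matings by equators
(see \cite{Me}).
Our maps have a critical point in the Julia set, usually with an infinite orbit.
In a mating, the corresponding critical value could be joined to a Fatou
component by a long chain of external rays.
The main point is to rule out such chains.

\paragraph{\em Organization of the paper}
Section 2 recalls captures and the theorem of \cite{MT}.
In Section 3, we divide type C components into two kinds, according to whether
the periodic Fatou components touch, and describe each kind.
In Section 4, we recover a capture from a mating.
Section 5 contains the counterexample.

\section{Slices, captures and angles}
In this section, we fix notation and recall the results that we need.

\subsection{The slice $Per_3(0)$}
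Every class in $Per_3(0)$ has a unique representative of the form
$$
g_b(u)=\frac{b}{(u-1)(u-b)},\qquad b\in\C-\{0\},
$$
and we identify the class with it (the parameter of \cite{R10} is $a=1/b$).
The critical cycle is $c_1=\infty\mapsto 0\mapsto 1\mapsto\infty$.
The other critical point is $c_2=(1+b)/2$, and its image is $v=-4b/(1-b)^2$.
The involution $\tau(u)=1+b-u$ exchanges the two preimages of a point.
For $f\in Per_3(0)$ and $j\in\Z/3\Z$, let $A_j$ be the Fatou component
containing $f^j(c_1)$.

A hyperbolic component has {\em type B} if $c_2$ lies in one of the $A_j$,
and {\em type C} if $c_2$ lies in a strictly preperiodic Fatou component
\cite{M93}.
Let $\Bc$ be the union of the type B components.
For $f\notin\Bc$, there is a unique conformal isomorphism $\psi_f:\disk\to A_0$
conjugating $z^2$ to $f^3$.

Let $\Hc$ be a type C component.
For $f\in\Hc$, let $V$ be the Fatou component containing $v$, and let $m$ be
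the least integer with $f^m(V)=A_0$.
The map
$$
\Phi(f)=\psi_f^{-1}(f^m(v))
$$
is a conformal isomorphism between $\Hc$ and $\disk$, see \cite{R90}.
The critically finite map $\Phi^{-1}(0)$ is the {\em center} of $\Hc$.
By a theorem of Pilgrim \cite{P}, all Fatou components of a critically finite
quadratic rational function not conjugate to a polynomial are Jordan domains.
This applies to the center, and hence to all maps in $\Hc$.
We say that $\Hc$ is {\em separated} if $\ol A_0$, $\ol A_1$, $\ol A_2$ are
pairwise disjoint for one, hence for every, map in $\Hc$.

\subsection{Captures}
Let $P(z)=z^2+c$ be a polynomial, for which $0$ has period three.
Thus $P$ is the rabbit, its complex conjugate, or the real polynomial $p$
called the {\em aeroplane}.
Write $A'_j$ for the Fatou component containing $P^j(0)$.
Let $y$ be a strictly preperiodic iterated preimage of $0$, and let $V'$ be its
Fatou component.
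{\em Internal rays and angles} in $V'$ are defined by means of the first iterate
that takes $V'$ to $A'_0$.
A {\em capture path} $\beta$ goes from $\infty$ along an external ray to a point
of $\d V'$, and then along an internal ray to $y$.
The angles of these rays are the {\em external} and the {\em internal angle}
of $\beta$.

For an arc $\beta$, let $\si_\beta$ be a homeomorphism of the sphere that is
supported in a thin neighborhood of $\beta$ and takes the initial point of
$\beta$ to its terminal point.
A capture path $\beta$ {\em represents} $\Hc$ if $\si_\beta\circ P$ is Thurston
equivalent to the center of $\Hc$.
By Thurston's rigidity theorem \cite{DH}, a path represents at most one component.
Let
$$
I(\Hc)\subset\R/\Z
$$
be the set of internal angles of all capture paths representing $\Hc$, for all
three polynomials.
We call $\Hc$ a {\em capture component} if $I(\Hc)$ is not empty.

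The class of $\si_\beta\circ P$ depends only on the homotopy class of $\beta$
in the complement of the orbit of $P(y)$.
If $y$ is not on the Hubbard tree of $P$, then all capture paths ending at $y$
are homotopic (an {\em end-capture}).
Otherwise, there are two classes, one on each side of the tree
({\em cut-captures}), and their internal angles fill $[0,1/2]$ and $[1/2,1]$,
see \cite[Subsection 4.6]{MT}.
Therefore, $I(\Hc)$ is one of the sets $\varnothing$, $[0,1/2]$, $[1/2,1]$, $\R/\Z$.

\subsection{Angles on the boundary}
The set $A_0\cup A_1\cup A_2$ moves holomorphically over the complement of $\ol\Bc$.
By the $\lambda$-lemma \cite{MSS}, so does its closure.
Hence $\Phi$ extends continuously to $\ol\Hc-\ol\Bc$.
For $f\in\d\Hc-\ol\Bc$, we have $\Phi(f)=e^{2\pi i\ka}$, and $\ka$ is called
the {\em angle} of $f$.
We will use the following result \cite[Theorem 4.5 and Proposition 4.6]{MT},
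which is based on the regluing surgery of \cite{T}.

\begin{thm}[Mashanova and Timorin]
\label{t:MT}
If $f\in\d\Hc-\ol\Bc$, and the angle of $f$ belongs to $I(\Hc)$, then $f$
is a mating.
\end{thm}

The center of $\Hc$ can be recovered from a boundary map as follows.

\begin{lem}
\label{l:center}
Let $f\in\d\Hc-\ol\Bc$.
There is a strictly preperiodic Fatou component $V$ of $f$, first mapped to
$A_0$ by $f^m$, with $v\in\d V$ and the following property.
If $y\in V$ is the point with $f^m(y)=c_1$, and $\alpha$ is the internal ray from
$v$ to $y$, then $\si_\alpha\circ f$ is Thurston equivalent to the center of $\Hc$.
\end{lem}

\begin{proof}
The point $y$ and the radial arc $\alpha$ from $v$ to $y$ are defined for all
maps in $\Hc$.
The corresponding maps $\si_\alpha\circ f$ form a continuous family of Thurston
maps, whose postcritical set is the orbit of $y$.
At the center, $\alpha$ is constant, so all these maps are equivalent to the center.

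Now let $f_n\in\Hc$ converge to $f$, and let $\alpha_n$ be their arcs.
The paths $f_n^m\circ\alpha_n(t)=\psi_{f_n}((1-t)\Phi(f_n))$ converge uniformly to an
internal ray of $A_0$.
Hence a subsequence of $\alpha_n$ converges uniformly to a lift $\alpha$ of this ray,
which starts at $v$.
This defines $V$ and $y$.
Since $c_2$ is in the Julia set of $f$, the points of $f_n^{-m}\{\infty,0,1\}$ do not
collide in the limit.
Thus the orbit of $y$ has the same portrait as for $f_n$, and $\si_\alpha\circ f$ is
equivalent to $\si_{\alpha_n}\circ f_n$ for large $n$.
\end{proof}

Note that $f^m:\ol V\to\ol A_0$ is a homeomorphism, because $A_0$ is a Jordan domain.

\section{Touching and separated components}
We show that a component that is not separated is an end-capture component,
and that a separated component is a Jordan domain, whose closure misses $\ol\Bc$.

\subsection{Touching components}
The captures of the two rabbits are described in \cite{R10}.
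We need the following way of recognizing them.

\begin{prop}
\label{p:touch}
If a type C component $\Hc$ is not separated, then $I(\Hc)=\R/\Z$.
\end{prop}

\begin{proof}
Let $f$ be the center of $\Hc$, and set $E_j=\ol A_j\cap\ol A_{j+1}$.

{\em Step 1: the contact points.}
The map $f$ is injective on $\ol A_1$ and on $\ol A_2$, so it maps $E_j$
injectively into $E_{j+1}$.
In particular, all $E_j$ are nonempty.
A compact forward invariant subset of the circle, on which the doubling map is
injective, is finite.
Hence the $E_j$ are finite, and $f:E_j\to E_{j+1}$ is a bijection.

The continuum $Y=\ol A_1\cup\ol A_2$ is disjoint from $\tau(Y)$.
Indeed, $\ol A_j$ is disjoint from $\tau(\ol A_j)$ for $j=1,2$.
If $x\in\ol A_1\cap\tau(\ol A_2)$, then $f(x)\in E_2=f(E_1)$, hence $x\in E_1$,
and $x$ lies in both $\ol A_2$ and $\tau(\ol A_2)$, a contradiction.
It follows that the finite set $Y\cap\d A_0$ is unlinked with its antipode in $\d A_0$.
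Therefore, it lies in an open half circle, and $f$ preserves its cyclic order.

{\em Step 2: an invariant tripod.}
Let $\Gamma$ be the union of the closed internal rays of the three components $A_j$
that land in $E_0\cup E_1\cup E_2$.
This is a connected graph.
By Step 1, the map $f:\Gamma\to\Gamma$ is a homeomorphism preserving the cyclic
order of edges at every vertex.
Such an automorphism of a planar graph is induced by a finite order rotation of the
sphere.
The cube of this rotation fixes three points, so it is the identity.
Thus all rays in $\Gamma$ have angle $0$, and $\Gamma$ is a tripod.

{\em Step 3: comparison with a rabbit.}
For one of the two rabbits $P$, there is an orientation preserving homeomorphism
$\phi_0$ of the sphere that conjugates $P$ on its Hubbard tree $\Gamma'$ to $f$ on
$\Gamma$.
Set $\Gamma_j=f^{-j}(\Gamma)$ and $\Gamma'_j=P^{-j}(\Gamma')$.
The sets $\Gamma'_j$ are trees.
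Let $n\ge 1$ be minimal with $v\in\Gamma_n$.
Suppose that $j<n$, and $\phi_j$ conjugates $P|\Gamma'_j$ to $f|\Gamma_j$.
Change $\phi_j$ outside $\Gamma'_j$ so that it takes $\infty$ to $v$.
Then it has a lift $\phi_{j+1}$ such that $f\circ\phi_{j+1}=\phi_j\circ P$, and
$\phi_{j+1}=\phi_j$ on $\Gamma'_j$.
The restriction of $\phi_{j+1}$ to $\Gamma'_{j+1}$ does not depend on the change made.

Set $y=\phi_n^{-1}(v)$, and let $\beta$ be any capture path ending at $y$.
The closure of the Fatou component of $y$ misses $\Gamma'_{n-1}$, and hence so does
$\beta$.
Therefore, $\phi_n\circ\si_\beta$ is an admissible change of $\phi_{n-1}$.
Its lift agrees with $\phi_n$ on the tree $\Gamma'_n$, and so is isotopic to $\phi_n$
relative to the orbit of $y$.
Thus $\beta$ represents $\Hc$, whatever its internal angle.
\end{proof}

\subsection{Bounds in separated components}
Let $\Hc$ be separated.
The estimates of this subsection use the method of Kahn \cite{K}: thin rectangles,
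annular coverings and the series law.
For other Sierpi\'nski carpet components, this method, including an argument like
Lemma \ref{l:pulloff}, was used by Dudko and Luo \cite{DL}.

Let $f\in\Hc$.
The closures of $V$, $f(V)$, $f^2(V),\dots$ form a finite family of disjoint closed
Jordan disks, since they are components of an iterated preimage of
$\ol A_0\cup\ol A_1\cup\ol A_2$.
Let $h$ be their number, and $S$ the complement of their union.
Set $S_n=f^{-n}(S)$.
Then $S_n\subset S$, and $f^n:S_n\to S$ is a covering of degree $2^n$.
The complementary components of $S_n$ are closures of Fatou components.
We call them {\em holes}; a hole is {\em new} if it is not a hole of $S$.
Below, $C$ denotes various positive constants depending only on $h$.

An {\em arc} of $S$ is a path in $S$ with both ends on $\d S$.
It is {\em essential} if it is not homotopic into $\d S$.
A family of paths has {\em width at most} $w$ if there is a conformal metric of area
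at most $w$, in which all these paths have length at least one.
For vertical segments crossing a strip of height one, this implies that the set of
their abscissas has measure at most $w$.

Let $\rho$ be the hyperbolic metric of the double of $\ol S$, restricted to $\ol S$.
Its area is $2\pi(h-2)$.
We call an arc {\em short} if its $\rho$-length is less than $1/2$.
The double of a short essential arc is a non-contractible loop of length less than one.
By the collar theorem \cite[Section 4.1]{B}, it lies in one of the disjoint standard
collars of short closed geodesics.
This collar is symmetric, and its core crosses $\d S$.
We obtain at most $3h$ disjoint conformal rectangles
$$
R_i\cong(0,w_i)\times(0,1)
$$
in $S$, with horizontal sides on $\d S$, such that every short essential arc
joins the horizontal sides within one of them.
Let $K$ be the largest $w_i$, or $0$ if there are no rectangles.
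Combining $2\rho$ with the Euclidean metrics of the rectangles and pulling back, we
see that
\begin{equation}
\label{e:all}
\text{the essential arcs of $S_n$ have width at most $2^nC(K+1)$.}
\end{equation}
The universal cover of $S$ lies between the two boundary geodesics that contain the
horizontal sides of a lift of $R_i$.
Hence it embeds in a strip of height one, compatibly with the coordinate $z$ of $R_i$.
By the Schwarz lemma, the {\em complete} hyperbolic metric of $S$ is at least
$\pi|dz|$ on $R_i$.

\begin{lem}
\label{l:pulloff}
Set $N=3h$.
The essential arcs of $S$ that lie in $S_N$ have width at most $C$.
\end{lem}

\begin{proof}
If $\gamma$ is such an arc, then $\gamma$, $f(\gamma),\dots,f^N(\gamma)$ are essential
arcs of $S$.
Suppose that they are all short.
Then two of them, say $\delta$ and $f^l(\delta)$, lie in the same rectangle, and so
are homotopic as unoriented arcs.
Lifting the homotopy repeatedly, we obtain lifts of $\delta$ under $f^{ln}$ that are
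homotopic to $\delta$.
Since $f$ is hyperbolic, their diameters tend to zero.
This is impossible for essential arcs.
Thus $\gamma$ has length at least one in the metric $\max_{j\le N}(f^j)^*(2\rho)$.
\end{proof}

For a hole $D$ of $S_n$, take the annular covering of $S_n$ corresponding to $\d D$,
and glue $D$ back along the closed lift of $\d D$.
We obtain a conformal disk $\Omega_n(D)$ containing $D$, with a holomorphic
projection to $D\cup S_n$.
The map $f^n$ lifts to a proper map $\Omega_n(D)\to\Omega_0(f^n(D))$ of the same degree
as $f^n|D$.
If $D$ is a hole of $S$, then the inclusion $S_n\subset S$ lifts to a locally injective
holomorphic map $\iota:\Omega_n(D)\to\Omega_0(D)$, which is the identity on $D$.
Set
$$
M=\max_j\ \max_{x\in\ol A_j}\ \dist_{\Omega_0(\ol A_j)}(f^j(c_1),x),
$$
where $\dist$ is the hyperbolic distance.
Factoring a Blaschke product shows that, for a proper map $B$ of degree $d$ between
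disks,
\begin{equation}
\label{e:blaschke}
\dist(x,B^{-1}(z))\le\dist(B(x),z)+\log 2d.
\end{equation}

\begin{lem}
\label{l:bounds}
We have $K\le C$ and $M\le C$.
\end{lem}

\begin{proof}
{\em Step 1: $K\le C(M+1)$.}
Let $D$ be a new hole of $S_N$.
It is also a hole of $S_{N+h}$, and $f^{N+h}(D)$ is periodic.
By \eqref{e:blaschke}, the connected set $D$ is covered by at most $C$ balls of radius
$M+C$ in $\Omega_{N+h}(D)$.
This disk projects into $S$.
Hence $D$ has diameter at most $C(M+1)$ in the complete hyperbolic metric of $S$.

Consider a rectangle of width $K$.
The function equal to $\min(\Re z,K-\Re z)$ on it, and to zero elsewhere in $S$, is
$1/\pi$-Lipschitz in the complete metric.
Therefore, the vertical segments of the rectangle that meet $D$ have measure at most
$C(M+1)$.
There are at most $C$ new holes.
By Lemma \ref{l:pulloff}, the segments that meet none of them have measure at most $C$.

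{\em Step 2: two pieces of a crosscut.}
Choose $D=\ol A_j$ and $x\in D$ realizing $M$.
Set $z=f^j(c_1)$ and $w=M/\pi$.
Identify $\Omega=\Omega_0(D)$ with the strip $0<\Im\zeta<1$ so that $z=i/2$ and $x=w+i/2$.
For $0<t<w$, the vertical segment $\gamma_t$ with abscissa $t$ meets $D$.
Apart from a set of measure zero (the limit set of a finitely generated Fuchsian group
of the second kind), the ideal boundary of $\Omega$ consists of lifts of $\d S$.
Hence, for almost all $t$, the part $\gamma_t^+$ of $\gamma_t$ above its last point in $D$
projects to an essential arc of $S$.

Let $\Nc\subset\Omega-D$ be the $1/2$-neighborhood of $\d D$ in the lifted metric $\rho$.
Its projection to $S$ is at most two-to-one, since a hyperbolic ball of radius less than
$\frac12\log 3$ meets at most two disjoint half-planes.
Thus lifting a metric from $S$ to $\Nc$ at most doubles its area.
If $\gamma^+_t$ is not short, then it has $\rho$-length at least $1/2$ within $\Nc$.
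If it is short, then it lies in $\Nc$.
By Lemma \ref{l:pulloff}, for all $t$ outside a set of measure $C$, the arc $\gamma_t^+$
is short, and its projection meets a new hole of $S_N$.
The part of $\gamma_t^+$ after the last such meeting projects to an essential arc of $S_N$.
We call it the {\em outer piece}.
By \eqref{e:all} and Step 1, the outer pieces have width at most $W_2=C(w+1)$.

Now consider $\iota:\Omega'\to\Omega$, where $\Omega'=\Omega_N(D)$.
By \eqref{e:blaschke}, the geodesic segment $[z,x]$ in $\Omega'$ has length at most $M+C$.
Every component of $\iota^{-1}(\gamma_t)$ is a properly embedded line, mapped injectively
into $\gamma_t$.
For almost all $t$, one of them, say $\gamma'_t$, crosses $[z,x]$ an odd number of times.
It separates $z$ from $x$, and so meets $D$.
Since its projection avoids the new holes, the {\em inner piece} $\iota(\gamma'_t)$ is
disjoint from the outer piece.

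Identify $\Omega'$ with a strip of height one having $[z,x]$ on its middle line.
The Euclidean metric in the $1$-neighborhood of $[z,x]$ shows that the lines $\gamma'_t$
have width at most $W_1=w+C$.
Push this metric forward by $\iota$, taking the supremum over preimages.
This does not increase its area, so the inner pieces also have width at most $W_1$.

{\em Step 3: the series law.}
Let $\rho_1$, $\rho_2$ be the metrics found for the inner and the outer pieces.
In the metric $\max(W_2\rho_1,W_1\rho_2)/(W_1+W_2)$, every $\gamma_t$ having both pieces
has length at least one.
Therefore,
$$
w-C\le\frac{W_1W_2}{W_1+W_2}\le(1-\eta)(w+C),
$$
where $\eta>0$ depends only on $h$.
This bounds $M$, and Step 1 bounds $K$.
\end{proof}

\subsection{Boundaries of separated components}

\begin{prop}
\label{p:jordan}
If $\Hc$ is separated, then $\ol\Hc$ is compact and disjoint from $\ol\Bc$, and the
angle is a homeomorphism between $\d\Hc$ and $\R/\Z$.
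For all $f\in\d\Hc$, the sets $\ol A_j$ are pairwise disjoint.
\end{prop}

\begin{proof}
{\em Step 1: nested disks.}
Let $f\in\Hc$.
Since $K$ is bounded, all essential arcs of $S$ have $\rho$-length at least some $2r>0$
independent of $f$.
The $r$-neighborhood of $\d A_0$ in $S$ is then an embedded annulus of modulus at least
$r^2/(2\pi h)$.
Double the annulus $\Omega_0(\ol A_0)-\ol A_0$ along $\d A_0$.
Let $U$ consist of $\ol A_0$ and the points within distance $r$ of $\d A_0$ in the
hyperbolic metric of this doubled annulus.
That metric dominates $\rho$, so $U$ embeds in $\ol A_0\cup S$.
The modulus of $U-\ol A_0$ is a fixed fraction of that of $\Omega_0(\ol A_0)-\ol A_0$,
and so is at least some $\mu>0$ independent of $f$.
The same construction in $\Omega_3(\ol A_0)$ gives a disk $U'$ such that $f^3:U'\to U$
is proper of degree two.
The Schwarz lemma, applied to the double of $\iota$, shows that $U'\subset U$.

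{\em Step 2: compactness.}
The annulus $U'-\ol A_0$ has modulus at least $\mu/2$, and separates $\ol A_0\ni\infty$
from $0$ and $c_2$.
Hence there is $\epsilon>0$ such that
\begin{equation}
\label{e:far}
|g_b^n(c_2)|\ge\epsilon|c_2|\quad\text{for all }g_b\in\Hc,\quad n=m+1,\,m+4,\,m+7,\dots
\end{equation}
As $b\to 0$, we have $c_2\to 1/2$.
Near the interval $(0,1)$, the maps $g_b$ tend to $0$, and $g_b^2$ tend to
$u(u-1)/(u^2-u-1)$, which maps $(0,1)$ into itself.
Thus $g_b^n(c_2)\to 0$ for every odd $n$.
As $b\to\infty$, we have $c_2/b\to 1/2$.
For $\zeta$ near $(0,1)$,
$$
g_b(b\zeta)\to 0,\qquad g_b^2(b\zeta)\to 1,\qquad g_b^3(b\zeta)/b\to\zeta(1-\zeta).
$$
Thus $g_b^n(c_2)/c_2$ has a limit, and this limit tends to $0$ as $n\to\infty$.
In both cases \eqref{e:far} fails, so $\ol\Hc$ is compact.

{\em Step 3: type B components.}
Let $f_n\in\Hc$ converge to $f$.
Passing to limits of Riemann maps along a subsequence, we obtain disks $U'\subset U$
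and a proper map $f^3:U'\to U$ of degree two.
Let $Y$ be the filled Hausdorff limit of the sets $\ol A_0$.
This is a continuum in $U'$, equal to its own preimage in $U'$.
Double the annuli $U'-Y\subset U-Y$ along their inner ideal boundaries.
The map $f^3$ is a local isometry of the hyperbolic metrics of the doubles, while the
inclusion is a strict contraction.
Hence the $1$-neighborhood of $Y$ compactly contains its preimage, and $f^3$ has a
quadratic-like restriction around $c_1$.
Such a restriction persists for nearby maps, whose third iterates therefore have degree two
on $A_0$.
For type B this degree is four.
Thus $f\notin\ol\Bc$.

{\em Step 4: the angle.}
We now have a continuous map $\Phi:\ol\Hc\to\ol\disk$.
Its fiber over $e^{2\pi i\ka}$ is the cluster set of $\Phi^{-1}$ at this point, which is
nonempty and connected.
The fiber is also discrete, because it satisfies the holomorphic equation
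$f^m(v)=\psi_f(e^{2\pi i\ka})$, which has no solutions in $\Hc$.
Hence $\Phi$ is a homeomorphism.
The last claim follows from the holomorphic motion of $\ol A_0\cup\ol A_1\cup\ol A_2$.
\end{proof}

\section{From matings to captures}
In this section, we prove the converse of Theorem \ref{t:MT}.

\subsection{Rays that land together}
\label{ss:rays}
We refer to \cite{M00} for the standard facts about external rays used here.
Let $Q$ be a quadratic polynomial with connected, locally connected Julia set and two
repelling fixed points.
At one of these points, $\alpha_Q$, a cycle of at least two rays lands.
Their angles cut the circle into {\em sectors}.
Let $W$ be the closure of the shortest sector.
It contains all angles of the critical value.
The arcs $W$ for different rotation numbers are disjoint.
For the rotation numbers $1/3$, $1/2$, $2/3$, they are $[1/7,2/7]$, $[1/3,2/3]$,
$[5/7,6/7]$.
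Every other arc $W$ therefore lies in one of the sets
$$
\Theta_1=\left(-\tfrac17,\tfrac17\right),\qquad
\Theta_2=\left(\tfrac27,\tfrac13\right)\cup\left(\tfrac23,\tfrac57\right).
$$

\begin{lem}
\label{l:visit}
Suppose that the rays $s$ and $t$ of $Q$ land together, and $2^ns\ne 2^nt$ for all $n\ge 0$.
Then $2^ns\in W$ for infinitely many $n$.
\end{lem}

\begin{proof}
It is enough to find one such $n$.
This is clear if the landing point is eventually mapped to $\alpha_Q$.
Otherwise, $2^ns$ and $2^nt$ always lie in the same sector.
Suppose that this sector is never $W$.
The complement of the preimage of $W$ consists of two arcs $J$ and $J+1/2$ of length less
than $1/2$.
The first is bounded by two rays of $\alpha_Q$.
The second is bounded by two rays of $-\alpha_Q$, and is disjoint from $W$.
The angles $2^ns$ and $2^nt$ lie in the same one of these arcs, and the short arc between
them avoids $W$.
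The image of this short arc also avoids $W$, so it is the short arc between $2^{n+1}s$ and
$2^{n+1}t$.
Thus its length doubles at every step, which is absurd.
\end{proof}

The aeroplane $p(z)=z^2+c$ has $c=-1.75487\ldots$, and its Hubbard tree is the interval
$T_p=[c,p(c)]$.
The pairs of rays $\pm 2/7$, $\pm 3/7$, $\pm 1/7$ land on $\d A'_0$, $\d A'_1$, $\d A'_2$,
respectively, and the pair $\pm 1/3$ lands at $\alpha_p$.
We need two more facts.

\smallskip
(a) {\em No ray landing on $\d A'_0\cup\d A'_1\cup\d A'_2$ has its angle in $\Theta_2$.}
Indeed, the angles of $\d A'_1$ lie in $[3/7,4/7]$.
Hence those of $\d A'_2$ lie in $[-1/7,1/7]$, and those of $\d A'_0$ lie in
$[3/14,2/7]\cup[5/7,11/14]$.

\smallskip
(b) {\em If the rays $s$ and $t$ of $p$ land together, and $2^ns\ne 2^nt$ for all $n\ge 0$,
then $2^ns\notin\Theta_1$ for all large $n$.}
Indeed, at some moment the two angles lie in opposite closed halves of the circle, and
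then the landing point is real.
It is not an endpoint of $K_p\cap\R$, where only one ray lands.
Therefore, it is eventually mapped to $T_p$, whose angles lie in $[1/7,6/7]$.

\subsection{Identification of captures}
The last step of the following proof is close to the identification of matings with
captures along external rays, see \cite{R92} and \cite[Theorem 2.8]{J}.

\begin{prop}
\label{p:unmate}
Let $\Hc$ be separated, and let $f\in\d\Hc$ be a mating of angle $\ka$.
Then $\Hc$ is represented by a capture path for the aeroplane with internal angle $\ka$
and external angle in $\Theta_1\cup\Theta_2$.
\end{prop}

\begin{proof}
Suppose that $f$ is conjugate to $P\sqcup Q$.
Glue the dynamical planes of $P$ and $Q$ along their circles at infinity to obtain the
formal mating $F:S^2\to S^2$.
By the {\em ray $\theta$} we now mean the ray $\theta$ of $P$ joined to the ray $-\theta$
of $Q$.
This change of sign does not affect the statements of Subsection \ref{ss:rays}.
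There is a continuous surjection $\pi:S^2\to\CP^1$ with $\pi\circ F=f\circ\pi$.
Two distinct points have the same image if and only if they are joined by a finite chain of
closed rays.
In particular, $\pi$ has connected fibers, so preimages of connected sets are connected.
By a theorem of Youngs \cite{Y}, such a map between spheres is a uniform limit of
homeomorphisms.
Replacing $P$, $Q$ with their complex conjugates if necessary, we may assume that these
homeomorphisms preserve orientation.

{\em Step 1: the two polynomials.}
The image $\Lambda$ of all rays is a completely invariant continuum.
It is not a point, since $f$ has no fixed critical point.
Hence it contains the Julia set.
On the other hand, $f|\Lambda$ is a factor of the doubling map, so every nonempty open
subset of $\Lambda$ eventually covers $\Lambda$.
Thus $\Lambda$ is the Julia set, and $\pi$ maps the interiors of $K_P$ and $K_Q$
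homeomorphically onto the Fatou set.
It follows that one polynomial, say $P$, has a critical point of period three.
It is not a rabbit, since the sets $\ol A_j$ are disjoint by Proposition \ref{p:jordan}.
So $P=p$.

Since $c_2$ lies in the Julia set of $f$, the critical value $v_Q$ of $Q$ lies in the Julia set
of $Q$.
The point $\pi(v_Q)$ has only one preimage under $f$, hence $\pi(v_Q)=v$.
The polynomial $Q$ has no attracting or parabolic points.
It has no Cremer points, by local connectivity.
It has no invariant Siegel disk either.
Indeed, the boundary of the corresponding disk of $f$ would be an invariant continuum in the
closure of the orbit of $v$; up to finitely many points, this closure lies in the three
disjoint, cyclically permuted curves $\d A_j$.
Thus both fixed points of $Q$ are repelling, and the arc $W$ is defined.

If $W=[1/3,2/3]$, then the rays $1/3$ and $2/3$ form a loop in a fiber of $\pi$ that
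separates $A'_0$ from $A'_1$.
This is impossible, since the complement of a fiber is connected.
If $W=[1/7,2/7]$ or $[5/7,6/7]$, then the three rays of $\alpha_Q$ end on the three curves
$\d A'_j$, and the sets $\ol A_j$ have a common point.
Therefore, $W\subset\Theta_1$ or $W\subset\Theta_2$.

{\em Step 2: the ray connection consists of one ray.}
Let $V$, $y$, $\alpha$ be as in Lemma \ref{l:center}.
Let $V'$ be the Fatou component of $p$ with $\pi(V')=V$, and $x\in\d V'$ the point of
internal angle $\ka$.
The map $\pi:\d A'_0\to\d A_0$ has degree one and commutes with doubling, so it preserves
internal angles.
Hence $\pi(x)=v=\pi(v_Q)$.

Take a shortest chain of rays from $x$ to $v_Q$, and suppose that it has more than one ray.
It then begins with three distinct rays $\theta_0$, $\theta_1$, $\theta_2$.
The ray $\theta_0$ lands at $x$, the rays $\theta_0$ and $\theta_1$ land together in $K_Q$,
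and the rays $\theta_1$ and $\theta_2$ land together in $K_p$.
These angles remain distinct under doubling.
Otherwise, the fiber over some $f^n(v)$ would contain two rays $t$ and $t+1/2$.
This would give $f^n(v)=c_2$, whereas a critical point in the Julia set is not periodic.

By Lemma \ref{l:visit}, the orbits of both $\theta_0$ and $\theta_1$ visit $W$ infinitely often.
If $W\subset\Theta_2$, this contradicts fact (a) for $\theta_0$.
If $W\subset\Theta_1$, it contradicts fact (b) for $\theta_1$.
Thus a single ray $\vartheta$ joins $x$ to $v_Q$, and
$\vartheta\in W\subset\Theta_1\cup\Theta_2$.

{\em Step 3: the capture.}
Set $y'=\pi^{-1}(y)$, and let $O$ be its orbit.
Let $\beta$ be the capture path to $y'$ with external angle $\vartheta$.
Let $\tilde\beta\subset S^2$ be the path from $v_Q$ along the ray $\vartheta$ to $x$, and then
along the internal ray to $y'$.
The hemisphere of $Q$ contains no points of $O$, so $\si_{\tilde\beta}\circ F$ is Thurston
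equivalent to $\si_\beta\circ p$.

Choose a homeomorphism $\phi_0$ very close to $\pi$, and equal to $\pi$ on $O\cup\{v_Q\}$.
It matches the critical values, so it has two lifts $\phi_1$, $\tau\circ\phi_1$ with
$f\circ\phi_1=\phi_0\circ F$.
At every point, $\phi_1$ is close to $\pi$ or to $\tau\circ\pi$.
Over the complement of small disks around $c_1$ and $c_2$, these alternatives exclude each
other, and the $\pi$-preimage of this complement is connected.
Hence we may choose $\phi_1$ uniformly close to $\pi$.
Then $\phi_1=\phi_0$ on $O$, and these two close homeomorphisms are isotopic relative to $O$.
Finally, $\phi_0\circ\tilde\beta$ is close to the path $\pi\circ\tilde\beta$ from $v$ to $y$ in the
closed disk $\ol V$, and so is homotopic to $\alpha$.
Therefore, $\si_{\tilde\beta}\circ F$ is equivalent to $\si_\alpha\circ f$.
By Lemma \ref{l:center}, the path $\beta$ represents $\Hc$.
\end{proof}

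\begin{thm}
\label{t:converse}
Let $\Hc$ be any type C component of $Per_3(0)$.
A map $f\in\d\Hc-\ol\Bc$ is a mating if and only if its angle belongs to $I(\Hc)$.
If $I(\Hc)\ne\R/\Z$, then $\d\Hc$ is a Jordan curve disjoint from $\ol\Bc$ and parameterized by
the angle.
In particular, if $\Hc$ is not a capture component, then no point of $\d\Hc$ is a mating.
\end{thm}

\begin{proof}
The ``if'' part is Theorem \ref{t:MT}, and nothing more is claimed when $I(\Hc)=\R/\Z$.
Otherwise, $\Hc$ is separated by Proposition \ref{p:touch}, and Propositions \ref{p:jordan} and
\ref{p:unmate} apply.
\end{proof}

By the count in \cite[Section 1.7]{R12}, the last statement applies to infinitely many
components.

\section{A boundary that is half matings}
We now construct a component with $I(\Hc)=[0,1/2]$.
Consider the real orbit $y_0\mapsto y_1\mapsto\dots\mapsto y_4\mapsto 0$ of the aeroplane, where
\begin{gather*}
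y_0\approx-0.284,\quad y_1\approx-1.674,\quad y_2\approx 1.048,\\
y_3\approx-0.656,\quad y_4=-p(c)\approx-1.325.
\end{gather*}
The point $y_0$ lies on $T_p$, so it is the endpoint of two cut-captures.
This endpoint is already singled out in Rees's census of captures of low preperiod
\cite{R06}, see also \cite{R10}.
We verify directly all the properties that we need.

\subsection{The center}
Set $u_0(b)=v=-4b/(1-b)^2$ and $u_{j+1}(b)=g_b(u_j(b))$.
At the parameter
$$
b_0=0.16744-0.12736\,i,
$$
these functions and their derivatives take the following rounded values.
$$
\begin{array}{c|r|r}
j&u_j(b_0)\qquad\quad&u_j'(b_0)\quad\\ \hline
0&-0.68628+0.96757\,i&-6.6+4.2\,i\\
1&0.05545+0.05477\,i&-0.37-0.30\,i\\
2&0.94653+0.43082\,i&2.8-2.9\,i\\
3&-0.49786-0.08822\,i&-4.7-6.9\,i
\end{array}
$$

\begin{lem}
\label{l:root}
There is a parameter $b_*$ with $|b_*-b_0|<2\cdot 10^{-5}$ and $u_4(b_*)=b_*$.
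For $j\le 3$, the points $u_j(b_*)$ are within $4\cdot 10^{-4}$ of the values in the table.
\end{lem}

\begin{proof}
We look for a zero of $\Psi(b)=(u_3-1)(u_3-b)-1$.
Evaluation gives $\Psi(b_0)\approx(-3+6i)\cdot10^{-5}$ and $\Psi'(b_0)\approx 11.2+15.3\,i$.
Thus $|\Psi(b_0)|<10^{-4}$ and $18<|\Psi'(b_0)|<20$.
We have
$$
\d_ug_b=-g_b^{\,2}\,\frac{2u-1-b}{b},\qquad \d_bg_b=g_b^{\,2}\,\frac{u(u-1)}{b^2},
$$
where, in this formula only, $g_b^{\,2}$ is the square of the value.
Let $|b-b_0|\le 10^{-4}$.
Then $|u_0'|<8$.
Within distance $0.002$ of $u_0(b_0)$, $u_1(b_0)$, $u_2(b_0)$, the quantity $|\d_ug_b|$ is less
than $0.1$, $6$, $1.6$, and $|\d_bg_b|$ is less than $0.4$, $2$, $3$, respectively.
We obtain successively $|u_1'|<1.2$, $|u_2'|<9.2$, $|u_3'|<18$, and each point stays in its
$0.002$-neighborhood.
Hence $|\Psi'|<42$.
By the Schwarz lemma, $|\Psi'(b)-\Psi'(b_0)|\le 62\cdot 10^4|b-b_0|$.
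On the circle $|b-b_0|=2\cdot 10^{-5}$, it follows that
$$
|\Psi(b)-\Psi'(b_0)(b-b_0)|<2.3\cdot 10^{-4}<|\Psi'(b_0)(b-b_0)|.
$$
It remains to apply Rouch\'e's theorem.
\end{proof}

From now on, $b=b_*$, $g=g_b$ and $u_j=u_j(b)$.
Since $u_4=b\mapsto\infty$, the map $g$ is the center of a type C component $\Hc_*$.
Set $w(u)=(u-1)(u-b)$, so that $g=b/w$.

\begin{lem}
\label{l:sep}
The component $\Hc_*$ is separated.
\end{lem}

\begin{proof}
The third iterate of $g$ is
$$
g^3(u)=\frac{b\,(w-1)^2(w-b)^2}{\big((1+b)w-b\big)\big((1-b)w^2+b(1+b)w-b^2\big)}.
$$
We have $|b|<0.211$, $1.174<|1+b|<1.175$ and $|1-b|>0.842$.
Let $u=2e^{i\varphi}$, and set $r=|w|$; then $r>1.78$.
Since
$$
|u^2-u-1|^2=29-12\cos\varphi-16\cos^2\varphi\le 125/4,
$$
we have $|w-1|=|u^2-u-1-b(u-1)|<6.3$.
Therefore,
$$
|g^3(u)|\le 0.214\,\frac{\min(r+1,\,6.3)^2}{r}\cdot
\frac{(1+0.22/r)^2}{(1-0.18/r)(1-0.33/r)}.
$$
The right-hand side is less than $2$ at $r=1.78$ and at $r=5.3$.
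Its logarithm is convex in $\log r$ between these values, and it decreases for $r\ge 5.3$.
Thus $|g^3(u)|<2$ on the circle $|u|=2$.

The basin $A_0$ is the union of the successive pullbacks under $g^3$, containing $\infty$, of a
small disk around $\infty$.
By induction, none of them meets this circle.
Hence $\ol A_0\subset\{|u|\ge 2\}$, and $\ol A_1=g(\ol A_0)\subset\{|u|<1\}$.
These sets are disjoint.
Applying $g$ shows that the other two pairs are disjoint as well.
\end{proof}

\subsection{An invariant arc}

\begin{prop}
\label{p:arc}
The capture paths for the aeroplane that reach $y_0$ from the lower half-plane
represent $\Hc_*$.
\end{prop}

\begin{proof}
Let $O$ be the postcritical set of $g$.
The orbit of $y_0$ is ordered along $T_p$ as in the first row below, and the corresponding
points of $O$ are in the second row.
The third row gives the latter, approximately, in the coordinate $\omega=b/u$.
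Note that $\omega\circ g=w$.
{\small
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c|c|c|c}
c&y_1&y_4&y_3&y_0&0&y_2&p(c)\\
0&u_1&u_4&u_3&u_0&\infty&u_2&1\\
\infty&.38-2.67i&1&-.28+.31i&-.17-.05i&0&.10-.18i&.17-.13i
\end{array}
$$}%
Let $T$ be the arc that, in the coordinate $\omega$, is the polygonal line through these eight
points in this order, with a radial first edge.
Let $T^\flat$ be obtained by omitting the vertex $\omega(u_0)$.
Both arcs are simple, and $T^\flat$ is the result of pushing $T$ off the critical value $u_0$
to the left.

{\em Step 1: the preimage of $T^\flat$.}
We have
$$
\tau(u_0)\approx1.85-1.09i,\quad \tau(u_3)\approx1.67-0.04i,\quad \tau(u_2)\approx0.22-0.56i.
$$
In the $u$-plane, let $\Pi$ be the polygonal line
$$
\infty,\ u_0,\ u_3,\ \tau(u_2),\ u_4,\ u_1,\ 0,
$$
whose first edge is the ray from $u_0$ pointing away from $c_2$.
The map $g$ takes its vertices to the vertices of $T^\flat$, in order.
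The $w$-image of the first edge is a ray in the half-plane $\Im\omega<-2$, so it is homotopic
to the first edge of $T^\flat$.
The $w$-image of a segment $[u,u']$ is a parabolic arc in the triangle with vertices $w(u)$,
$w(u')$ and $uu'-c_2(u+u')+b$.
For the five bounded edges of $\Pi$, the third vertices are approximately
$$
1.23-1.14i,\quad .21+.49i,\quad -.05+.18i,\quad .06-.07i,\quad .13-.16i.
$$
None of the five triangles contains a point of $\omega(O)$ other than $w(u)$ and $w(u')$.
Lifting the homotopies within the triangles, we see that the arc $g^{-1}(T^\flat)$ is homotopic
to $\Pi\cup\tau(\Pi)$ relative to $O$.
Let $T^\sharp$ be its part from $0$ to $1=\tau(u_4)$.
It is homotopic to the polygonal line
\begin{equation}
\label{e:line}
0,\ u_1,\ u_4,\ \tau(u_2),\ u_3,\ u_0,\ \infty,\ \tau(u_0),\ \tau(u_3),\ u_2,\ 1.
\end{equation}

{\em Step 2: comparison with $T$.}
The line \eqref{e:line} visits the points of $O$ in the same order as $T$.
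Between $0$ and $u_1$ it coincides with $T$.
Between any other two consecutive points of $O$, both lines lie in the following convex
region of the $u$-plane, which contains no further point of $O$.
$$
\begin{array}{l|l}
u_1,\,u_4&\Re(b/u)>0.3\\
u_4,\,u_3&\Im u<0\\
u_3,\,u_0&\Re u<0\\
u_0,\,\infty&\Re u<0<\Im u\\
\infty,\,u_2&2\Re u+\Im u>2.2\\
u_2,\,1&\Re u>1/2
\end{array}
$$
All the inequalities used in Steps 1 and 2 have margins much larger than the errors allowed
by Lemma \ref{l:root}.
Thus the simple arcs $T^\sharp$ and $T$ are homotopic edge by edge, and hence isotopic
relative to $O$.

{\em Step 3: the equivalence.}
Let $\phi_0$ be an orientation preserving homeomorphism of the sphere that takes $T_p$ to $T$
and matches the marked points.
Let $\beta$ reach $y_0$ from below.
Then $\si_\beta$ pushes $T_p$ off $y_0$ upwards, that is, to the left when $T_p$ is traversed
from $c$ to $p(c)$.
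After an isotopy relative to the marked points, we may assume that
$\phi_0\circ\si_\beta(T_p)=T^\flat$.
Choose the lift $\phi_1$ with
$$
g\circ\phi_1=\phi_0\circ\si_\beta\circ p,\qquad \phi_1(c)=0.
$$
Since $p$ maps $[c,0]$ onto $T_p$ and $[0,p(c)]$ onto $[c,0]$, Step 1 shows that
$\phi_1(T_p)=T^\sharp$, and that $\phi_1=\phi_0$ on the marked points.
By Step 2 and the Alexander method \cite[Section 2.3]{FM}, the homeomorphisms $\phi_0$ and
$\phi_1$ are isotopic relative to these points.
\end{proof}

\subsection{Identification of non-matings}

\begin{thm}
\label{t:half}
The component $\Hc_*$ of $Per_3(0)$ with center $b_*\approx 0.1674-0.1274\,i$ is a capture
component.
Its boundary is a Jordan curve disjoint from $\ol\Bc$ and parameterized by the angle.
The point of angle $\ka$ on this curve is a mating if and only if $\ka\in[0,1/2]$.
In particular, $\Hc_*$ is a $[0,1/2]$-capture component but not a $[1/2,1]$-capture component.
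\end{thm}

\begin{proof}
The statement about the curve follows from Lemma \ref{l:sep} and Proposition \ref{p:jordan}.
We have $(p^5)'(y_0)>0$, and the internal ray of angle $0$ in $A'_0$ is on the negative real axis.
Hence the paths of Proposition \ref{p:arc} have internal angles filling $[0,1/2]$.
By Theorem \ref{t:MT}, the boundary points with these angles are matings.

Conversely, suppose that the point of angle $\ka$ is a mating.
By Proposition \ref{p:unmate}, the component $\Hc_*$ is represented by a capture path $\beta$
for the aeroplane with internal angle $\ka$ and external angle in $\Theta_1\cup\Theta_2$.
Let $y$ be its endpoint, and $V'$ the Fatou component of $y$.
Since $g^4(v)$ is the non-periodic preimage of $c_1$, we have $p^4(y)=y_4$.
The ray $5/14$ lands on the boundary of the Fatou component of $y_4$.
Therefore, one of the sixteen rays $(5+14j)/224$ lands on $\d V'$, and different points $y$
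give different rays.
The sets $\Theta_1$ and $\Theta_2$ are the angles of two of the four regions cut out by the pairs
$\pm1/7$, $\pm2/7$, $\pm1/3$.
Hence this ray also has its angle in $\Theta_1\cup\Theta_2$.
This leaves five angles:
$$
\frac{5}{224},\quad\frac{19}{224},\quad-\frac{9}{224},\quad-\frac{23}{224}\ \in\Theta_1,
\qquad-\frac{65}{224}\in\Theta_2.
$$

The equation $p^2(x)=y_4$ has four real solutions $x\approx\pm1.553$, $\pm1.048$.
They give four real points $\sqrt{\sqrt{x-c}-c}$ to the right of $p(c)$, which are mapped to $y_4$
by $p^4$.
These points account for the four angles in $\Theta_1$.
They are not on $T_p$, so a capture path ending at one of them is homotopic to its complex
conjugate.
If $\beta$ were such a path, then $g_{b_*}$ would be Thurston equivalent to $g_{\ol b_*}$,
and $b_*$ would be real.
It is not.

The remaining angle corresponds to $y=y_0$, which lies between $\alpha_p$ and $A'_0$.
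By Proposition \ref{p:arc} and complex conjugation, the paths that reach $y_0$ from above
represent the component with center $\ol b_*\ne b_*$.
Hence $\beta$ reaches $y_0$ from below, and $\ka\in[0,1/2]$.
Finally, $I(\Hc_*)=[0,1/2]$ by Theorem \ref{t:converse}.
\end{proof}

For the mirror image of $\Hc_*$, the matings are the points with angles in $[1/2,1]$.
Thus all four possibilities $\varnothing$, $[0,1/2]$, $[1/2,1]$, $\R/\Z$ occur in
Theorem \ref{t:converse}.
That theorem says nothing about the points of $\d\Hc\cap\ol\Bc$, which can exist only when
$\Hc$ is a capture component of a rabbit.
Our arguments also leave two questions open.
{\em Are there infinitely many capture components with non-matings on the boundary?
Does Theorem \ref{t:MT} have a converse in $Per_k(0)$ for $k\ge 4$?}
Step 2 in the proof of Proposition \ref{p:unmate} depends on the particular angles of the
aeroplane, and we do not know how to exclude longer ray connections for other polynomials.

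\begin{thebibliography}{MSS}

\bibitem[B]{B}
P. Buser, ``Geometry and spectra of compact Riemann surfaces'', Birkh\"auser, 1992.

\bibitem[DH]{DH}
A. Douady, J. Hubbard, ``A proof of Thurston's topological characterization of rational
functions'', Acta Math. \textbf{171} (1993), 263--297.

\bibitem[DL]{DL}
D. Dudko, Y. Luo, ``Sierpinski carpet hyperbolic components of disjoint type are bounded'',
arXiv:2509.25658.

\bibitem[FM]{FM}
B. Farb, D. Margalit, ``A primer on mapping class groups'', Princeton University Press, 2012.

\bibitem[J]{J}
W. Jung, ``Quadratic matings and ray connections'', arXiv:1707.00630.

\bibitem[K]{K}
J. Kahn, ``A priori bounds for some infinitely renormalizable quadratics: I. Bounded primitive
combinatorics'', arXiv:math/0609045.

\bibitem[MSS]{MSS}
R. Ma\~n\'e, P. Sad, D. Sullivan, ``On the dynamics of rational maps'',
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

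\bibitem[MT]{MT}
I. Mashanova, V. Timorin, ``Captures, matings and regluings'',
Ann. Fac. Sci. Toulouse Math. (6) \textbf{21} (2012); arXiv:1111.5696.

\bibitem[Me]{Me}
D. Meyer, ``Unmating of rational maps, sufficient criteria and examples'', arXiv:1110.6784.

\bibitem[M93]{M93}
J. Milnor, ``Geometry and dynamics of quadratic rational maps'',
Experimental Math. \textbf{2} (1993), 37--83.

\bibitem[M00]{M00}
J. Milnor, ``Periodic orbits, external rays and the Mandelbrot set: an expository account'',
Ast\'erisque \textbf{261} (2000), 277--333.

\bibitem[P]{P}
K. Pilgrim, ``Rational maps whose Fatou components are Jordan domains'',
Ergodic Theory Dynam. Systems \textbf{16} (1996), 1323--1343.

\bibitem[R90]{R90}
M. Rees, ``Components of degree two hyperbolic rational maps'',
Invent. Math. \textbf{100} (1990), 357--382.

\bibitem[R92]{R92}
M. Rees, ``A partial description of parameter space of rational maps of degree two: Part I'',
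Acta Math. \textbf{168} (1992), 11--87.

\bibitem[R06]{R06}
M. Rees, poster for the International Congress of Mathematicians, 2006, available from the
author's page at the University of Liverpool.

\bibitem[R10]{R10}
M. Rees, ``A fundamental domain for $V_3$'', M\'em. Soc. Math. Fr. \textbf{121} (2010).

\bibitem[R12]{R12}
M. Rees, ``The parameter capture map for $V_3$'', arXiv:1201.4082.

\bibitem[T]{T}
V. Timorin, ``Topological regluing of rational functions'',
Invent. Math. \textbf{179} (2010), 461--506.

\bibitem[W]{W}
B. Wittner, ``On the bifurcation loci of rational maps of degree two'',
PhD Thesis, Cornell University, 1988.

\bibitem[Y]{Y}
J. W. T. Youngs, ``Homeomorphic approximations to monotone mappings'',
Duke Math. J. \textbf{15} (1948), 87--94.

\end{thebibliography}
\end{document}
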